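\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\g}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}

\title[Products of two commutators]{Products of two commutators in characteristic $3$ and in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $F\langle X\rangle$ be the free unital associative algebra of countable rank over a field $F$, and let $T^{(n)}$ be its ideal generated by the commutators of length $n$. Deryabina and Krasilnikov proved that $T^{(m)}T^{(n)}\nsubseteq T^{(m+n-1)}$ when $m$ and $n$ are even. In 2018 they conjectured that over $\mathbb Z$ the same holds for all $m,n>1$ except $m=n=3$.

We prove this conjecture, already over fields of characteristic $3$, for all but four unordered pairs $(m,n)$. The pairs left undecided are $(7,7)$, $(7,13)$, $(7,19)$ and $(13,13)$. It follows that $\mathbb Z\langle X\rangle/T^{(k)}$ has additive $3$-torsion for every $k\ge 6$. For even $m,n$ and any field we also lower the number of variables needed for the non-inclusion from $m+n$ to $4$, which is the least possible.
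\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a field and $F\langle X\rangle$ is the free unital associative $F$-algebra on $X=\{x_1,x_2,\dots\}$. Commutators are left-normed: $[a_1,a_2]=a_1a_2-a_2a_1$ and $[a_1,\dots,a_n]=[[a_1,\dots,a_{n-1}],a_n]$. We write $T^{(n)}$ for the two-sided ideal generated by the elements $[a_1,\dots,a_n]$ with $a_i\in F\langle X\rangle$. The same notation is used over $\mathbb Z$.

By a result of Latyshev \cite{Latyshev65} and of Gupta and Levin \cite{GL83}, the product $T^{(m)}T^{(n)}$ always lies in $T^{(m+n-2)}$. Our subject is the stronger inclusion
\begin{equation}
\label{incl}
T^{(m)}T^{(n)}\subset T^{(m+n-1)}\qquad (m,n>1).
\end{equation}
Etingof, Kim and Ma \cite{EKM09} conjectured that in characteristic $0$ it holds exactly when $m$ or $n$ is odd. The next two theorems show that this is so in every characteristic other than $3$.

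\begin{theorem}[see \cite{DK17}]
\label{knowneven}
If $m$ and $n$ are even then (\ref{incl}) fails over every field.
\end{theorem}

\begin{theorem}[see \cite{DK18}]
\label{knownodd}
If $m$ or $n$ is odd then $3\,T^{(m)}T^{(n)}\subset T^{(m+n-1)}$ in $\mathbb Z\langle X\rangle$.
\end{theorem}

\noindent
The non-inclusion for even $m,n$ was found independently by Grishin and Pchelintsev \cite{GP15}. With $6$ in place of $3$, Theorem \ref{knownodd} goes back to Sharma and Srivastava \cite{SS90}; see also \cite{AE15,BJ13,GP15}.

Much less is known in characteristic $3$ when $m$ or $n$ is odd. Krasilnikov \cite{Kr13} showed that (\ref{incl}) then fails for $(m,n)=(3,2)$, whereas for $(3,3)$ it holds over any ring of coefficients \cite[Lemma 2.1]{CK}. In 2018 Deryabina and Krasilnikov proposed that $(3,3)$ is the only such pair.

\begin{conjecture}[see \cite{DK18}]
\label{conj}
Suppose that $m,n>1$, that $m$ or $n$ is odd, and that $(m,n)\ne(3,3)$. Then $[x_1,\dots,x_m][x_{m+1},\dots,x_{m+n}]\notin T^{(m+n-1)}$ in $\mathbb Z\langle X\rangle$.
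\end{conjecture}

\noindent
We know of no published proof for any pair other than $(3,2)$ and $(2,3)$. The main result of this note removes the parity assumption from Theorem \ref{knowneven} in characteristic $3$, up to a short list of pairs.

\begin{theorem}
\label{main1}
Let $F$ be a field of characteristic $3$ and let $m,n>1$. Suppose that neither $(m,n)$ nor $(n,m)$ is one of
\[
(3,3),\quad (7,7),\quad (7,13),\quad (7,19),\quad (13,13).
\]
Then $[x_1,\dots,x_m][x_{m+1},\dots,x_{m+n}]\notin T^{(m+n-1)}$. In particular,
\[
T^{(m)}T^{(n)}\nsubseteq T^{(m+n-1)}.
\]
\end{theorem}

Reduction modulo $3$ shows that Conjecture \ref{conj} holds for all these $m,n$. We do not settle the conjecture in full: the last four pairs of the list remain open.

By Theorems \ref{knownodd} and \ref{main1}, for $k\ge6$ the element $[x_1,\dots,x_{k-2}][x_{k-1},x_k,x_{k+1}]$ of $\mathbb Z\langle X\rangle$ has additive order exactly $3$ modulo $T^{(k)}$. This gives the following.

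\begin{corollary}
\label{torsion}
For every $k\ge 6$, the additive group of $\mathbb Z\langle X\rangle/T^{(k)}$ contains an element of order $3$.
\end{corollary}

\noindent
The existence of torsion for these $k$ had been suggested by computer calculations, and is part of an open problem stated in \cite[Remark 1]{DK18}.

Our second result concerns the number of variables in Theorem \ref{knowneven}. The proof in \cite{DK17} uses $m+n$ of them. On the other hand, Pchelintsev \cite{Pch19}, extending a result of Dangovski \cite{Dangovski15}, proved that (\ref{incl}) holds for all $m,n$ in algebras with three generators, over any ring of coefficients. The next theorem closes this gap.

\begin{theorem}
\label{main2}
Let $F$ be any field and let $m,n$ be positive even integers. Then
\[
[x_1,\underbrace{x_2,\dots,x_2}_{m-1}]\,[x_3,\underbrace{x_4,\dots,x_4}_{n-1}]\notin T^{(m+n-1)}.
\]
\end{theorem}

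\noindent
Thus, for each pair of even integers $m,n$, the inclusion (\ref{incl}) holds in the free algebra of rank $k$ if and only if $k\le3$.

Instead of constructing Lie nilpotent associative algebras, we derive both theorems from Lie algebras that carry a suitable symmetric bilinear map. In characteristic $3$ these come from superalgebras having an odd element $q$ with $[q,q,q]\ne0$.

\bigskip
\noindent
\textbf{Remarks.}
1. Passing to a residue field, one sees that Theorem \ref{main2} holds over every non-zero unital commutative ring, and Theorem \ref{main1} over every such ring in which $3$ is not invertible.

2. The Poincar\'e--Birkhoff--Witt filtration, on which Lemma \ref{criterion} rests, was used by Dangovski \cite{Dangovski15} to prove $T^{(m)}T^{(n)}\nsubseteq T^{(m+n)}$. That the Jacobi identity is the source of the $3$-torsion was observed in \cite{Kr13,DK18}. Producing examples as Grassmann envelopes of superalgebras is a standard method, familiar from the work of Kemer and of Shestakov.

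\section{Proofs of Theorems \ref{main1} and \ref{main2}}

We begin with a criterion for non-inclusion.

Let $\g$ be a Lie algebra over $F$ and let $V$ be a subspace of $\g$. Let $B$ be a symmetric bilinear map from $\g\times\g$ to a vector space; we also view $B$ as a linear map on $\g\otimes\g$. For $c\in\g$ put $\delta_c(a\otimes b)=[c,a]\otimes b+a\otimes[c,b]$. Call the triple $(\g,V,B)$ \textit{admissible} if
\begin{align}
B(v\otimes c)&=0 &&(v\in V,\ c\in\g), \label{A1}\\
B\bigl(\delta_{c_k}\cdots\delta_{c_1}(v\otimes v')\bigr)&=0 &&(v,v'\in V,\ k\ge0,\ c_i\in\g). \label{A2}
\end{align}
Let $L$ be the Lie subalgebra of $F\langle X\rangle$ generated by $X$. It is the free Lie algebra on $X$, and $F\langle X\rangle$ is its universal enveloping algebra.

\begin{lemma}
\label{criterion}
Let $(\g,V,B)$ be admissible and let $\pi:L\to\g$ be a homomorphism with $\pi(X)\subset V$. If $c,c'\in L$ are homogeneous of degrees $m,n>1$ and $B(\pi c,\pi c')\ne0$, then $cc'\notin T^{(m+n-1)}$.
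\end{lemma}

\begin{proof}
Let $U$ be the span of $1$, $L$ and all products $ab$ with $a,b\in L$. By the Poincar\'e--Birkhoff--Witt theorem, $U/(F+L)$ is the symmetric square of $L$. Hence there is a linear map $\omega$ on $U$ such that $\omega(ab)=B(\pi a,\pi b)$ for all $a,b\in L$. Since $\omega(cc')\ne0$, it is enough to show that the homogeneous component of degree $m+n$ of $T^{(m+n-1)}$ is contained in $\ker\omega$.

This component is spanned by the elements $u[u_1,\dots,u_{m+n-1}]u'$ of degree $m+n$ in which $u,u',u_i$ are monomials and $u_i\ne1$. If all $u_i$ are variables then such an element is the product, in some order, of a variable and an element of $L$. It lies in $\ker\omega$ by (\ref{A1}).

Otherwise $u=u'=1$, one of the $u_i$ is a product $yy'$ of two variables, and the others are variables. By anticommutativity and the Jacobi identity, the element is then a linear combination of commutators $[yy',y_1,\dots,y_k]$ with $y_i\in X$. By the Leibniz rule, such a commutator is, up to sign, the image of $\delta_{y_k}\cdots\delta_{y_1}(y\otimes y')\in L\otimes L$ under multiplication. It lies in $\ker\omega$ by (\ref{A2}).
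\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $W$ be a vector space with basis $e_0,\dots,e_4$. Let $\g$ be the Lie algebra spanned by the matrices $e_{ij}=E_{ij}-E_{ji}$ $(0\le i<j\le4)$, where the $E_{ij}$ are matrix units. The map $e_{ij}\mapsto e_i\wedge e_j$ identifies the adjoint module with $\Lambda^2W$. Thus the exterior product is a homomorphism of $\g$-modules $\g\otimes\g\to\Lambda^4W$. Let $B(a,b)$ be the coefficient of $e_1\wedge e_2\wedge e_3\wedge e_4$ in $a\wedge b$, and let $V$ be spanned by $v_i=e_{0i}$ $(1\le i\le4)$.

Condition (\ref{A1}) is clear. The exterior product vanishes on $V\otimes V$, hence on the submodule generated by $V\otimes V$, and this gives (\ref{A2}).

We have $[v_1,v_2]=-e_{12}$ and $[e_{12},v_2]=v_1$. So a commutator $[v_1,v_2,\dots,v_2]$ of even length equals $\pm e_{12}$. Likewise, a commutator $[v_3,v_4,\dots,v_4]$ of even length equals $\pm e_{34}$. As $B(e_{12},e_{34})=1$, Lemma \ref{criterion} applies.
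\end{proof}

From now on $F$ has characteristic $3$. By a \textit{Lie superalgebra} we mean a $\mathbb Z/2$-graded algebra in which
\[
[a,b]=-(-1)^{|a||b|}[b,a],\qquad [a,[b,c]]=[[a,b],c]+(-1)^{|a||b|}[b,[a,c]],
\]
where $|a|$ is the parity of $a$. We do \textit{not} require that $[a,a,a]=0$ for odd $a$. Admissible triples are defined for superalgebras by the same conditions (\ref{A1}) and (\ref{A2}). Here $V$ is a graded subspace, $B(a,b)=(-1)^{|a||b|}B(b,a)$, and
\[
\delta_c(a\otimes b)=[c,a]\otimes b+(-1)^{|c||a|}a\otimes[c,b].
\]
Let $V_m$ be the span of the commutators $[v_1,\dots,v_m]$ with $v_i\in V$. It contains every commutator of $m$ elements of $V$, however the brackets are placed.

\begin{corollary}
\label{super}
Let $(\g,V,B)$ be an admissible triple in which $\g$ is a Lie superalgebra and $B$ takes values in $F$. If $B(V_m,V_n)\ne0$ then $[x_1,\dots,x_m][x_{m+1},\dots,x_{m+n}]\notin T^{(m+n-1)}$.
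\end{corollary}

\begin{proof}
Let $E=E_0\oplus E_1$ be the infinite-dimensional unital Grassmann algebra. Put $\tilde\g=E_0\otimes\g_0\oplus E_1\otimes\g_1$, define $\tilde V$ from $V$ in the same way, and set
\[
[e\otimes a,e'\otimes b]=(-1)^{|a||e'|}ee'\otimes[a,b],\qquad
\tilde B(e\otimes a,e'\otimes b)=(-1)^{|a||e'|}B(a,b)\,ee'.
\]
Then $\tilde\g$ is a Lie algebra and $\tilde B$ is symmetric. Conditions (\ref{A1}) and (\ref{A2}) are multilinear, so $(\tilde\g,\tilde V,\tilde B)$ is admissible. Choose homogeneous $v_i\in V$ with $B([v_1,\dots,v_m],[v_{m+1},\dots,v_{m+n}])\ne0$. Now apply Lemma \ref{criterion} with $\pi(x_i)=e_i\otimes v_i$, where $e_i=1$ if $v_i$ is even and $e_i$ is the $i$-th generator of $E$ if $v_i$ is odd.
\end{proof}

Let $\mathfrak s$ be the superalgebra with basis $q,h,z$, where $h$ is even, $q$ and $z$ are odd, $z$ is central, and
\begin{equation}
\label{s}
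[q,q]=2h,\qquad [h,q]=-[q,h]=z.
\end{equation}
The only non-trivial instance of the Jacobi identity is $3[q,q,q]=0$, so $\mathfrak s$ is a Lie superalgebra. To treat odd $m$ and $n$ we extend it by a nilpotent ideal.

Fix $d\ge2$ and write $[d]=\{1,\dots,d\}$. Let $R$ be the unital associative superalgebra with odd generators $\xi_1,\dots,\xi_d$ and relations $\xi_i\xi_j=-\xi_j\xi_i$ for $i\ne j$. The monomials $\xi_1^{e_1}\cdots\xi_d^{e_d}$ $(e_i\ge0)$ form a basis of $R$. Put
\[
s_i=\xi_i^2,\qquad \xi=\xi_1+\dots+\xi_d,\qquad \sigma=\xi^2=s_1+\dots+s_d .
\]
The polynomial ring $S=F[s_1,\dots,s_d]$ is central in $R$.

For non-empty $I\subset[d]$, let $R_I$ be the unital subalgebra generated by the $\xi_i$ with $i\in I$. Let $L_I\subset F\langle t_1,\dots,t_d\rangle$ be the space of multilinear Lie polynomials in the $t_i$ with $i\in I$. Put $N=\bigoplus_I L_I\otimes R_I$, graded by the parity of the second factor, and abbreviate $u\otimes f$ to $uf$. For $uf\in L_I\otimes R_I$ and $u'f'\in L_J\otimes R_J$ define
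\[
[uf,u'f']=\begin{cases}[u,u']\,ff' &\text{if } I\cap J=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\]
Since $R_I$ and $R_J$ supercommute when $I\cap J=\emptyset$, this makes $N$ a Lie superalgebra.

Let $q$, $h$ and $z$ act on $L_I\otimes R_I$ by multiplying the second factor on the left by $\sum_{i\in I}\xi_i$, by $\sum_{i\in I}s_i$ and by $0$, respectively. These are superderivations of $N$ satisfying (\ref{s}). We take
\[
\g=\mathfrak s\ltimes N,\qquad V=Fq+Ft_1+\dots+Ft_d .
\]
Since $t_i\xi_i^e=(\operatorname{ad}q)^et_i$, we have
\begin{equation}
\label{length}
uf\in V_{|I|+e}\quad\text{if $u\in L_I$ and $f\in R_I$ is a monomial of degree $e$.}
\end{equation}

The form $B$ will be given by three maps with values in the dual space $R^*$. The first is a symmetric bilinear map $\beta(u,u')$, defined for $u\in L_I$ and $u'\in L_{[d]\setminus I}$. The other two are linear maps $\varphi,\psi:L_{[d]}\to R^*$. We set
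\begin{equation}
\label{B}
B(uf,u'f')=\beta(u,u')(ff'),\qquad B(h,uf)=\varphi(u)(f),\qquad B(z,uf)=\psi(u)(f)
\end{equation}
whenever the right-hand side is defined, and extend by supersymmetry. On all other pairs of the summands $Fq$, $Fh$, $Fz$, $L_I\otimes R_I$ of $\g$ the form is zero.

To say when this triple is admissible we need two operators on $R$. The algebra $R$ is a free $S$-module on the square-free monomials in the $\xi_j$; let $\partial_i$ differentiate the coefficients with respect to $s_i$. Each $f\in R$ is uniquely $f_0+\xi_if_1$, where $f_0$ and $f_1$ involve only even powers of $\xi_i$; let $\iota_if=f_1$.

We identify an element of $R$ with left multiplication by it, and denote composition by juxtaposition. Then $\iota_i$ commutes with $S$ and with every $\partial_j$, we have $\iota_i^2=0$, and for $i\ne j$
\begin{equation}
\label{comm}
\iota_i\iota_j=-\iota_j\iota_i,\qquad \iota_i\xi_j=-\xi_j\iota_i,\qquad \partial_i\xi_j=\xi_j\partial_i,\qquad \partial_i\xi_i=\xi_i\partial_i+\iota_i .
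\end{equation}

Given an ordering $(i,j_1,\dots,j_{d-1})$ of $[d]$, put $u_0=t_i$ and, for $1\le p\le d-1$,
\[
u_p=[t_{j_p},u_{p-1}],\qquad C_p=\delta_{t_{j_{d-1}}}\cdots\delta_{t_{j_{p+1}}}(t_{j_p}\otimes u_{p-1}).
\]

\begin{lemma}
\label{equations}
The triple $(\g,V,B)$ given by (\ref{B}) is admissible provided that the following hold for every ordering $(i,j_1,\dots,j_{d-1})$ of $[d]$:

i) $\beta(t_i,u)$ vanishes on $R_{[d]\setminus\{i\}}$ for all $u\in L_{[d]\setminus\{i\}}$;

ii) $\beta(C_1)$ vanishes on $g(\xi_i+\xi_{j_1})^r$ for all $r\ge0$ and all monomials $g$ not involving $\xi_i$ or $\xi_{j_1}$;

iii) $\displaystyle \psi(u_{d-1})\,\partial_i+\varphi(u_{d-1})\,\iota_i=\sum_{p=1}^{d-1}\beta(C_p)\,(\xi_{j_p}+s_{j_p}\iota_i)$ in $R^*$.
\end{lemma}

\begin{proof}
Since $B(q,\g)=0$, condition (\ref{A1}) follows from i).

We turn to (\ref{A2}). The ideal $N$ is generated as an algebra by the elements $t_j\xi_j^e$, and $\delta_h=\delta_q^2$, $\delta_z=0$. So every product of operators $\delta_c$ is a linear combination of operators $\Delta\delta_q^r$, where
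\[
\Delta=\delta_{w_k}\cdots\delta_{w_1},\qquad w_p=t_{j_p}f_p,\qquad f_p\text{ a power of }\xi_{j_p}.
\]
The map $a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$ commutes with all $\delta_c$, preserves $B$, and changes the sign of $q\otimes q$. Hence only the tensors $t_j\otimes t_i$ and $q\otimes t_i$ need to be considered. We may also assume that each of $t_1,\dots,t_d$ occurs exactly once in the expression, since otherwise $B$ vanishes on it by definition.

Call $ff'$ the coefficient of a tensor $uf\otimes u'f'$. By the sign rule, $\delta_{w_p}$ acts on such a tensor by applying $\delta_{t_{j_p}}$ to $u\otimes u'$ and multiplying the coefficient on the left by $f_p$. Similarly, $\delta_q^r(t_j\otimes t_i)$ has coefficient $(\xi_i+\xi_j)^r$. Thus ii) says that $B$ vanishes on all $\Delta\delta_q^r(t_j\otimes t_i)$.

For $q\otimes t_i$, relations (\ref{s}) give
\begin{align*}
\delta_q^{2a}(q\otimes t_i)&=q\otimes t_is_i^a+a\,z\otimes t_is_i^{a-1},\\
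\delta_q^{2a+1}(q\otimes t_i)&=2h\otimes t_is_i^a-q\otimes t_i\xi_is_i^a-a\,z\otimes t_i\xi_is_i^{a-1}.
\end{align*}
Here $k=d-1$. Put $g=f_{d-1}\cdots f_1$ and $\epsilon=(-1)^{|g|}$, and let $f_0$ be a power of $\xi_i$. Note that $[w_p,h]=-t_{j_p}s_{j_p}f_p$ and $[w_p,q]=-(-1)^{|f_p|}t_{j_p}\xi_{j_p}f_p$. Grouping terms according to the first $w_p$ that acts on the left tensor factor, we obtain
\begin{align*}
B\Delta(z\otimes t_if_0)&=\epsilon\,\psi(u_{d-1})(gf_0),\\
B\Delta(h\otimes t_if_0)&=\varphi(u_{d-1})(gf_0)-\sum_p\beta(C_p)(s_{j_p}gf_0),\\
B\Delta(q\otimes t_if_0)&=-\epsilon\sum_p\beta(C_p)(\xi_{j_p}gf_0).
\end{align*}
Let $\Theta\in R^*$ be the left-hand side of iii) minus the right-hand side. Using $g\xi_i=\epsilon\xi_ig$ and $2=-1$, we get
\[
B\Delta\delta_q^{2a}(q\otimes t_i)=\epsilon\,\Theta(gs_i^a),\qquad
B\Delta\delta_q^{2a+1}(q\otimes t_i)=-\Theta(\xi_igs_i^a).
\]
Both vanish by iii).
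\end{proof}

We now solve these equations. For an associative polynomial $u$ multilinear in $t_1,\dots,t_d$, let $\tr_j(u)$ be the coefficient of $t_j\cdots t_dt_1\cdots t_{j-1}$ in $u$. Put $\tr=\sum_j\tr_j$; then $\tr(uu')=\tr(u'u)$.

Suppose that $\Psi_j,\Phi_j\in R^*$ $(j\in[d])$ satisfy $\sum_j\Psi_j=\sum_j\Phi_j=0$. Define $\psi(u)=\sum_j\tr_j(u)(\Psi_j+\dots+\Psi_d)$, and define $\varphi$ from the $\Phi_j$ in the same way. Then
\begin{equation}
\label{psi}
\psi([t_j,u])=\tr(t_ju)\,\Psi_j,\qquad \varphi([t_j,u])=\tr(t_ju)\,\Phi_j\qquad (u\in L_{[d]\setminus\{j\}}).
\end{equation}
Indeed, $\tr_k([t_j,u])$ equals $\tr(t_ju)$ for $k=j$, equals $-\tr(t_ju)$ for $k\equiv j+1 \pmod d$, and is zero otherwise. We always take $\psi$ and $\varphi$ of this kind.

Fix integers $k_1,\dots,k_d\ge0$, and let $\lambda\in R^*$ take the coefficient of the monomial
\[
\mu=s_1^{3k_1+2}\cdots s_d^{3k_d+2}.
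\]
The key property of $\lambda$ is that $\lambda\partial_i=0$, because the characteristic is $3$. Write $D_ip=\partial p/\partial s_i$ for $p\in S$. Then, for $k\ne i$,
\begin{equation}
\label{lambda}
\lambda p\,\partial_i=-\lambda\,(D_ip),\qquad \lambda\xi_i=\lambda s_i\iota_i,\qquad \lambda\iota_i\xi_i=\lambda,\qquad \lambda\iota_k\xi_i=\lambda s_i\iota_k\iota_i .
\end{equation}

\begin{lemma}
\label{invariant}
Let $b=\lambda s_1$ if $d=2$, and let $b=\lambda\xi^3$ if $d\ge3$. Put $\beta(u,u')=\tr(uu')\,b$. Then $\varphi$ and $\psi$ can be chosen so that $(\g,V,B)$ is admissible.
\end{lemma}

\begin{proof}
We check the conditions of Lemma \ref{equations}. Condition i) holds because $s_1$ and $\xi^3$ have degree at most $3$ in $\xi_i$, while $\mu$ has degree at least $4$.

Since $\tr([t_j,uu'])=0$, we have $\beta(C_p)=0$ for $p<d-1$. This proves ii) for $d\ge3$. For $d=2$, condition ii) says that $s_1^{3k_1+1}s_2^{3k_2+2}$ does not occur in $(s_1+s_2)^{3(k_1+k_2+1)}$, which is true.

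By (\ref{psi}), condition iii) reduces to
\begin{equation}
\label{inv}
\Psi_j\partial_i+\Phi_j\iota_i=b\,(\xi_j+s_j\iota_i)\qquad(i\ne j).
\end{equation}
If $d=2$, take $\Phi_1=\Phi_2=0$ and $\Psi_2=-\Psi_1=\lambda s_1^2s_2(\iota_1+\iota_2)$. By (\ref{lambda}), both sides of (\ref{inv}) are equal to $\lambda s_1s_j(\iota_1+\iota_2)$.

If $d\ge3$, take
\[
\Psi_1=\lambda(\sigma^2\xi\xi_1-\sigma^3),\qquad \Psi_j=\lambda\sigma^2\xi\xi_j\quad(j>1),\qquad \Phi_j=\lambda(\sigma\xi s_j-\sigma^2\xi_j)\quad(j\ge1).
\]
Both families have sum zero. By (\ref{comm}), $\partial_i\sigma^2\xi=2\sigma\xi+\sigma^2\xi\partial_i+\sigma^2\iota_i$. Applying $\lambda$ gives $\lambda\sigma^2\xi\partial_i=b-\lambda\sigma^2\iota_i$. Also $\lambda\sigma^3\partial_i=0$. Hence, for $i\ne j$,
\[
\Psi_j\partial_i=(b-\lambda\sigma^2\iota_i)\,\xi_j=b\,\xi_j+\lambda\sigma^2\xi_j\iota_i ,
\]
and (\ref{inv}) follows.
\end{proof}

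We need one more solution, in which $\beta$ is not a multiple of the trace form. Let $d=3$. For each ordering $(i,j,l)$ of $\{1,2,3\}$, with sign $\varepsilon$, write $\tau=s_j+s_l$ and define the following elements of $S$:
\begin{align*}
b_{ij}&=\varepsilon s_j\bigl(s_i(s_j-s_l)-s_l\tau\bigr), & b_{ii}&=\varepsilon s_i^2(s_l-s_j)+i\cdot s_1s_2s_3,\\
a_{ij}&=\varepsilon s_is_j\tau\,(s_is_l-s_j\tau), & g_i&=\varepsilon s_i^2(s_j^2-s_l^2).
\end{align*}
The polynomials $b_{ii}$ and $g_i$ do not depend on the order of $j$ and $l$.

\begin{lemma}
\label{noninvariant}
Let $d=3$ and $b_i=\lambda(b_{i1}\iota_1+b_{i2}\iota_2+b_{i3}\iota_3)$. Put $\beta(t_i,u)=\beta(u,t_i)=\tr(t_iu)\,b_i$. Then $\varphi$ and $\psi$ can be chosen so that $(\g,V,B)$ is admissible.
\end{lemma}

\begin{proof}
Expanding the definitions modulo $3$, and using $l-j\equiv\varepsilon\pmod 3$, we find
\begin{gather}
b_{ij}-b_{jj}+b_{ll}=-\varepsilon s_is_l^2=D_ig_l, \label{p1}\\
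b_{ji}-b_{li}=\varepsilon s_i\tau^2,\qquad (b_{jj}-b_{lj})+(b_{jl}-b_{ll})=-\varepsilon s_i^2\tau, \label{p2}\\
D_la_{ij}=\varepsilon s_is_j\bigl(s_i(s_j-s_l)+s_j\tau\bigr)=s_ib_{ij}+s_j(b_{ji}-b_{li}). \label{p3}
\end{gather}
Further, $a_{lj}-a_{jl}=\varepsilon s_js_l\tau^2(\tau-s_i)$, and
\begin{equation}
\label{p4}
\begin{aligned}
D_ia_{ij}+D_l(a_{lj}-a_{jl})&=\varepsilon s_j\tau^2(s_l-s_i),\\
\sigma b_{ij}&=\varepsilon s_j\tau^2(s_i-s_l)+\varepsilon s_i^2s_j(s_j-s_l),\\
s_j(b_{jl}+b_{lj}-b_{11}-b_{22}-b_{33})&=-\varepsilon s_i^2s_j(s_j-s_l).
\end{aligned}
\end{equation}

Condition i) of Lemma \ref{equations} holds because $\iota_i$ kills $R_{\{j,l\}}$, while $b_{ij}$ and $b_{il}$ have degree $1$ in $s_i$.

For ii), we have $\beta(\delta_{t_i}(t_j\otimes t_l))=\pm(b_j-b_l)$. Let $R'$ be the span of the elements $\xi_i^e(\xi_j+\xi_l)^r$. It is stable under $\iota_i,\iota_j,\iota_l$ and under multiplication by $s_i$ and by $\tau=(\xi_j+\xi_l)^2$. Moreover, $\iota_j=\iota_l$ on $R'$. So (\ref{p2}) gives $(b_j-b_l)(R')\subset\lambda(R')$. But $\lambda(R')=0$, because $s_j^{3k_j+2}s_l^{3k_l+2}$ does not occur in $\tau^{3k_j+3k_l+4}=(s_j^3+s_l^3)^{k_j+k_l+1}\tau$.

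For the ordering $(i,l,j)$ we have $C_1=[t_j,t_l]\otimes t_i+t_l\otimes[t_j,t_i]$ and $C_2=t_j\otimes[t_l,t_i]$. After division by $\tr(t_j[t_l,t_i])=\pm1$, condition iii) reads
\begin{equation}
\label{noninv}
\Psi_j\partial_i+\Phi_j\iota_i=(b_i-b_l)(\xi_l+s_l\iota_i)+b_j(\xi_j+s_j\iota_i).
\end{equation}
We take
\[
\Psi_j=-\lambda\bigl(g_j+a_{jl}\iota_l\iota_j+a_{ji}\iota_i\iota_j+(a_{li}-a_{il})\iota_l\iota_i\bigr),\qquad
\Phi_j=\lambda(c_{j1}\iota_1+c_{j2}\iota_2+c_{j3}\iota_3),
\]
with $c_{jk}\in S$ to be chosen. The expression for $\Psi_j$ is symmetric in $i,l$, and $\Psi_1+\Psi_2+\Psi_3=0$. Expand (\ref{noninv}) by means of (\ref{lambda}) and compare the coefficients of $1$, $\iota_l\iota_j$, $\iota_l\iota_i$ and $\iota_j\iota_i$. We see that it suffices to have, for all orderings,
\begin{align}
D_ig_j&=b_{il}-b_{ll}+b_{jj}, \label{e1}\\
D_ia_{jl}&=s_jb_{jl}+s_l(b_{lj}-b_{ij}), \label{e2}\\
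c_{jl}&=D_i(a_{il}-a_{li})+s_l(b_{il}+b_{li}-b_{ii}-b_{ll})+s_jb_{jl}, \label{e3}\\
c_{jj}&=D_ia_{ji}+s_l(b_{ij}-b_{lj})+s_j(b_{jj}-b_{ji}). \label{e4}
\end{align}
Equations (\ref{e1}) and (\ref{e2}) are (\ref{p1}) and (\ref{p3}) with the indices renamed. Use (\ref{e3}) as the definition of $c_{jl}$ for $j\ne l$. Put $c_{jj}=-c_{ij}-c_{lj}$, so that $\Phi_1+\Phi_2+\Phi_3=0$. Then (\ref{e4}) becomes
\[
D_ia_{ij}+D_l(a_{lj}-a_{jl})+\sigma b_{ij}+s_j(b_{jl}+b_{lj}-b_{11}-b_{22}-b_{33})=0,
\]
which is the sum of the three identities (\ref{p4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Commutators of lengths $m$ and $n$ commute modulo $T^{(m+n)}$, so we may interchange $m$ and $n$. If both are even, the assertion follows from Theorem \ref{main2}, since $T^{(m+n-1)}$ is closed under substitutions. Two cases remain.

\medskip
Case 1. Let $m=2m'$ and $n=2n'+1$, where $m',n'\ge1$. Let $P$ be the free unital supercommutative algebra on an even generator $h$ and odd generators $q,z,\theta_1,\dots,\theta_5$. Define a bracket on the generators by (\ref{s}) and $[\theta_i,\theta_i]=1$, all other brackets being zero, and extend it by the super Leibniz rule. The Jacobi identity holds on the generators, hence on $P$. So the even part $P_0$ is a Poisson algebra.

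Let $V$ be spanned by $v_i=q\theta_i$ $(1\le i\le5)$, and put $B(a,b)=ab+qP\in P/qP$ for $a,b\in P_0$. Condition (\ref{A1}) is clear. Condition (\ref{A2}) follows from the Leibniz rule, because $v_iv_j=0$. Thus $(P_0,V,B)$ is admissible.

Put $h_1=h$ and $h_k=h^k-(k-1)h^{k-2}qz$ for $k\ge2$. Then $h_kq=h^kq$ and
\[
[h^kq,q]=2h^{k+1}+kh^{k-1}qz=-h_{k+1},\qquad [h_k,q]=\bigl(k+2(k-1)\bigr)h^{k-1}z=h^{k-1}z .
\]
It follows that
\[
[v_1,v_2]=h_1\theta_1\theta_2,\qquad [h_k\theta_1\theta_2,v_2]=h^kq\theta_1,\qquad [h^kq\theta_1,v_2]=h_{k+1}\theta_1\theta_2 ,
\]
and the same holds with the indices $3,4$ in place of $1,2$. Hence the following commutators, of lengths $m$ and $n$, are
\[
[v_1,v_2,\dots,v_2]=h_{m'}\theta_1\theta_2,\qquad
[v_3,v_4,\dots,v_4,v_5]=[h_{n'}\theta_3\theta_4,v_5]=h^{n'-1}z\theta_3\theta_4\theta_5 .
\]
Their product is $h^{m'+n'-1}z\theta_1\cdots\theta_5\notin qP$. By Lemma \ref{criterion},
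\begin{equation}
\label{five}
[x_1,x_2,\dots,x_2][x_3,x_4,\dots,x_4,x_5]\notin T^{(m+n-1)},
\end{equation}
and the assertion follows.

\medskip
Case 2. Let $m$ and $n$ be odd. We use the triples of Lemmas \ref{invariant} and \ref{noninvariant}, with $k_1,k_d$ arbitrary and all other $k_i$ equal to $0$. Each row of the table below lists exponents $(e_1,\dots,e_p\mid e_{p+1},\dots,e_d)$. Add $6k_1$ to $e_1$ and $6k_d$ to $e_d$, and put
\[
w=[t_1,\dots,t_p]\,\xi_1^{e_1}\cdots\xi_p^{e_p},\qquad
w'=[t_{p+1},\dots,t_d]\,\xi_{p+1}^{e_{p+1}}\cdots\xi_d^{e_d},
\]
where $[t_i]$ means $t_i$. By (\ref{length}), $w\in V_{m_0+6k_1}$ and $w'\in V_{n_0+6k_d}$, with $(m_0,n_0)$ as in the last column.
\[
\begin{array}{c|c|c|c}
\text{Lemma} & d & \text{exponents} & (m_0,n_0)\\ \hline
\ref{invariant} & 2 & (2\mid4) & (3,5)\\
\ref{noninvariant} & 3 & (2\mid1,4) & (3,7)\\
\ref{noninvariant} & 3 & (4\mid3,0) & (5,5)\\
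\ref{invariant} & 3 & (2\mid4,3) & (3,9)\\
\ref{invariant} & 3 & (4\mid2,3) & (5,7)\\
\ref{invariant} & 7 & (2,3\mid4,4,4,4,4) & (7,25)\\
\ref{invariant} & 7 & (2,4,4\mid4,4,4,3) & (13,19)
\end{array}
\]

We claim that $B(w,w')\ne0$ in each row. Note that $\tr([t_1,\dots,t_p][t_{p+1},\dots,t_d])=1$, and let $f=\xi_1^{e_1}\cdots\xi_d^{e_d}$. In the first row $s_1f=\mu$, so $B(w,w')=1$. In the second and third rows $B(w,w')=\lambda(b_{12}\iota_2f)$. This is the coefficient of $s_1s_2^2$, respectively of $s_2s_3^2$, in
\[
b_{12}=s_1s_2^2-s_1s_2s_3-s_2^2s_3-s_2s_3^2,
\]
so it equals $\pm1$. In each of the last four rows exactly one term of $\xi^3=\sum_{i,j}s_i\xi_j$ carries $f$ to $\mu$, so $B(w,w')=1$.

By Corollary \ref{super}, the assertion holds for all pairs $(m_0+6k_1,\,n_0+6k_d)$. Up to order, the first five rows cover all pairs of odd integers greater than $1$, except $(3,3)$ and those with $m\equiv n\equiv1\pmod6$. If $m\equiv n\equiv1\pmod 6$ and $7\le m\le n$, the last two rows apply unless $(m,n)$ is $(7,7)$, $(7,13)$, $(7,19)$ or $(13,13)$. Theorem \ref{main1} is proved.
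\end{proof}

\bigskip
\noindent
\textbf{Remarks.}
1. By (\ref{five}), five variables suffice in characteristic $3$ when $m$ and $n$ have different parity. For odd $m$ and $n$ our proof gives no bound independent of $m+n$.

2. Corollary \ref{torsion} answers only the existence part of the problem in \cite[Remark 1]{DK18}. It does not show that the whole torsion subgroup of $\mathbb Z\langle X\rangle/T^{(k)}$ is a $3$-group, and it says nothing about $k=5$.

\end{document}
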